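\documentclass{article}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{\Large\bf A short proof of the Futaki-Li-Li estimate for the first eigenvalue of the Witten-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimate $\lambda_1\geq 4s(1-s)\pi^2/d^2+sK$, $0<s<1$, for the Witten-Laplacian on a compact manifold of diameter $d$ whose Bakry-Emery Ricci curvature is at least $K\in\mathbb{R}$. The proof solves one linear ordinary differential equation and applies the Bochner formula at one point. It needs no eigenvalue comparison theorem. The Zhong-Yang estimate is a special case, and the diameter bound of Futaki, Li and Li for compact shrinking Ricci solitons follows.
\end{abstract}

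\section{Introduction}

A lower bound on the Ricci curvature and an upper bound on the diameter force a gap at the bottom of the spectrum of a compact manifold. For non-negative Ricci curvature, the gradient estimates of Li and Yau \cite{LY} were refined by Zhong and Yang \cite{ZY} to give the sharp bound $\lambda_1\geq\pi^2/d^2$. Shi and Zhang \cite{SZ} found a one-parameter family of explicit bounds which also involve the curvature. Futaki, H. Li and X.-D. Li \cite{FLL} extended this family to weighted manifolds and applied it to shrinking solitons. Their proof starts from a comparison theorem with a one-dimensional model, which carries all of the geometry. The aim of this paper is to obtain their estimate directly from the Bochner formula.

We begin with the notation. Manifolds are connected and, except in Remark \ref{bdry}, have no boundary. For a function $\phi$ on a compact Riemannian manifold $(M,g)$, the Witten-Laplacian
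\[
\Delta_\phi=\Delta-\nabla\phi\cdot\nabla
\]
is symmetric with respect to $d\mu=e^{-\phi}d{\rm vol}$. The first non-zero eigenvalue of $-\Delta_\phi$ is
\begin{equation}\label{ray}
\lambda_1=\inf_{w}\frac{\int_M|\nabla w|^2d\mu}{\min_{c\in\mathbb{R}}\int_M(w-c)^2d\mu},
\end{equation}
where $w$ ranges over the non-constant smooth functions. For smooth $\phi$ and $w$, the Bochner formula in the form of Bakry and Emery \cite{BE} reads
\begin{equation}\label{boch}
\frac12\Delta_\phi|\nabla w|^2=|\nabla^2w|^2+\langle\nabla w,\nabla\Delta_\phi w\rangle+(Ric+\nabla^2\phi)(\nabla w,\nabla w).
\end{equation}

The result that we reprove is Theorem 1.1 of \cite{FLL}.

\begin{theorem}[Futaki-Li-Li]\label{th1}
Let $(M,g)$ be a compact Riemannian manifold of diameter $d$. If $\phi\in C^2(M)$ and $K\in\mathbb{R}$ satisfy $Ric+\nabla^2\phi\geq Kg$, then
\begin{equation}\label{gap}
\lambda_1\geq\sup_{s\in(0,1)}\left\{4s(1-s)\frac{\pi^2}{d^2}+sK\right\}.
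\end{equation}
\end{theorem}

Its principal application is Theorem 1.2 of \cite{FLL}. For completeness we recall the deduction in Section 3.

\begin{theorem}[Futaki-Li-Li]\label{th2}
Let $(M,g)$ be compact, and suppose that $Ric+\nabla^2f=\lambda g$ for a constant $\lambda>0$ and a non-constant smooth function $f$. Then
\[
d\geq\frac{2(\sqrt2-1)\pi}{\sqrt\lambda}.
\]
\end{theorem}

\begin{remark}\rm
The proof of (\ref{gap}) in \cite{FLL} has two stages. The first is the theorem that $\lambda_1$ is at least the first non-zero Neumann eigenvalue of $\frac{d^2}{dx^2}-Kx\frac{d}{dx}$ on $(-d/2,d/2)$. The second estimates this eigenvalue by integrations by parts and the Wirtinger inequality, following \cite{SZ} (see also \cite{QZZ}).

Several approaches to the first stage are known. Chen and Wang \cite{CW1, CW2} couple two diffusions. Bakry and Qian \cite{BQ}, building on Kr\"oger \cite{Kr}, compare gradients with a model eigenfunction of the same range, and then compare the models on different intervals. The shortest approach that we know is the two-point maximum principle of Andrews and Clutterbuck \cite{AC}, adapted to weighted manifolds by Andrews and Ni \cite{AN}. It uses the heat equation and the second variation of the distance on $M\times M$. The elliptic version of Ni \cite{Ni} and of Zhang and Wang \cite{ZW} replaces the heat equation by a separate analysis on the diagonal.

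The proof below dispenses with both stages. It involves no one-dimensional eigenvalue problem, no derivative of the distance function and no distinction of cases. It does not yield the comparison theorem itself, whose bound is sharper than (\ref{gap}) but is not explicit.
\end{remark}

\begin{remark}\rm
Our argument is closest to those of \cite{LY, ZY, Kr, BQ}. From them we take the idea of writing an eigenfunction as $u=v(z)$ and applying the maximum principle to $|\nabla z|$. Rescaling $u$ until a gradient bound is just attained is also a familiar device. The main difficulty in this method is that $\max u$ and $-\min u$ may differ. Zhong and Yang meet it with a correction term, and Kr\"oger and Bakry-Qian with a family of models.

What is new here, as far as we know, is the equation (\ref{ode}) that defines $v$. Its zeroth-order term has the sign opposite to that of an eigenvalue equation. As a result, $\min u$ and $\max u$ can simply be prescribed as boundary values on an interval of length $d$, and the solution is automatically increasing. The completed square in (\ref{square}) was suggested by the integral computation of \cite{SZ, FLL}, of which it is a pointwise counterpart.
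\end{remark}

\section{Proof of Theorem \ref{th1}}

We first construct the function $v$ on $I=[-d/2,d/2]$.

\begin{lemma}\label{lem}
Let $\lambda>0$, $0<s<1$, $0<k<\pi/d$ and $\alpha<0<\beta$. There is a smooth bijection $v:I\to[\alpha,\beta]$, with $v'>0$ on $I$, such that $T=(v''+\lambda v)/v'$ satisfies
\begin{equation}\label{T}
T'\leq\frac{\lambda}{s}-4(1-s)k^2\qquad\text{on } I.
\end{equation}
\end{lemma}

\noindent{\it Proof.} The function $\theta(x)=k\tan kx$ is smooth on $I$, and $\theta'=k^2+\theta^2$. Consider the linear equation
\begin{equation}\label{ode}
v''=(1-s)\Big(\frac{\lambda}{s}\,v-4\theta v'\Big).
\end{equation}
Put $\rho=(\cos kx)^{-4(1-s)}$, so that $\rho'=4(1-s)\theta\rho$. For a non-zero solution, $v$ and $v'$ have no common zero, and hence
\[
(\rho vv')'=\rho\Big(v'^2+\frac{1-s}{s}\lambda v^2\Big)>0.
\]
Thus $vv'$ has at most one zero in $I$. In particular, the linear map $v\mapsto(v(-d/2),v(d/2))$ from the two-dimensional space of solutions to $\mathbb{R}^2$ is injective, and so it is onto. Let $v$ be the solution with boundary values $(\alpha,\beta)$. It vanishes at some point. There $v'\neq0$, and at every other point $vv'\neq0$. Since $\alpha<\beta$, it follows that $v'>0$ on $I$.

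Set $y=\lambda v/(sv')$. Then (\ref{ode}) says that $v''/v'=(1-s)(y-4\theta)$, whence
\[
T=y-4(1-s)\theta,\qquad y'=\frac{\lambda}{s}-(1-s)y(y-4\theta).
\]
Using $\theta'=k^2+\theta^2$, we obtain
\begin{equation}\label{square}
T'=\frac{\lambda}{s}-4(1-s)k^2-(1-s)(y-2\theta)^2,
\end{equation}
which gives (\ref{T}). \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{th1}.} We may assume that $\phi$ is smooth. Indeed, if smooth functions $\phi_j$ tend to $\phi$ in $C^2(M)$, then $Ric+\nabla^2\phi_j\geq K_jg$ with $K_j\to K$, and the corresponding eigenvalues tend to $\lambda_1$ by (\ref{ray}).

Let $u$ be an eigenfunction, $\Delta_\phi u=-\lambda_1u$. It is smooth, and it changes sign because $\int_Mu\,d\mu=0$. Fix $0<s<1$ and $0<k<\pi/d$. Take $v$ and $T$ from Lemma \ref{lem} with $\lambda=\lambda_1$, $\alpha=\min u$ and $\beta=\max u$. The functions
\[
z_t=v^{-1}(tu),\qquad 0\leq t\leq1,
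\]
are smooth jointly in $t$ and the point of $M$, so $\max_M|\nabla z_t|$ is continuous in $t$. This maximum is $0$ for $t=0$. It is at least $1$ for $t=1$, since $z_1$ takes the values $-d/2$ and $d/2$ at two points whose distance is at most $d$. Hence we can choose $t$ so that $z=z_t$ has $\max_M|\nabla z|=1$.

The function $v(z)=tu$ satisfies the eigenvalue equation, that is,
\[
v'(z)\Delta_\phi z+v''(z)|\nabla z|^2=-\lambda_1v(z).
\]
With $P=|\nabla z|^2$, this can be written as
\begin{equation}\label{z}
\Delta_\phi z=-T(z)+\frac{v''(z)}{v'(z)}\,(1-P).
\end{equation}
At a maximum point $p$ of $P$ we have $P=1$, $\nabla P=0$ and $\Delta_\phi P\leq0$. The last term of (\ref{z}) therefore has zero gradient at $p$, and $\langle\nabla z,\nabla\Delta_\phi z\rangle=-T'(z)$ there. By (\ref{boch}) and (\ref{T}),
\[
0\ \geq\ \frac12\Delta_\phi P(p)\ \geq\ K-T'(z(p))\ \geq\ K-\frac{\lambda_1}{s}+4(1-s)k^2.
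\]
Thus $\lambda_1\geq4s(1-s)k^2+sK$. Letting $k\to\pi/d$ and taking the supremum over $s$, we obtain (\ref{gap}). \hfill$\square$

\begin{remark}\label{bdry}\rm
The same proof applies to the first non-zero Neumann eigenvalue when $M$ has a smooth boundary with second fundamental form $II\geq0$. Only the possibility $p\in\partial M$ needs comment. If $\nu$ is the outward unit normal, then $\partial_\nu z=0$, and so $\partial_\nu P=-2II(\nabla z,\nabla z)\leq0$. Since $p$ is a maximum point, this forces $\nabla P(p)=0$. The quadratic form $\nabla^2P(p)$ is then non-positive on inward vectors, hence on all vectors, and again $\Delta_\phi P(p)\leq0$.
\end{remark}

\section{Proof of Theorem \ref{th2}}

This section follows \cite{FS, FLL}. Let $R$ be the scalar curvature. The trace of the soliton equation is $R+\Delta f=n\lambda$, where $n=\dim M$. Hamilton's identity \cite{Ha} states that $R+|\nabla f|^2-2\lambda f$ is constant whenever $Ric+\nabla^2f=\lambda g$. Subtracting, we see that $\Delta_ff+2\lambda f$ is constant. After adding a constant to $f$, we arrive at the observation of Futaki and Sano \cite{FS} that
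\[
\Delta_ff=-2\lambda f.
\]
As $f$ is not constant, $2\lambda\geq\lambda_1$. Theorem \ref{th1} with $\phi=f$ and $K=\lambda$ now gives
\[
(2-s)\lambda\geq4s(1-s)\frac{\pi^2}{d^2},\qquad 0<s<1.
\]
For $s=2-\sqrt2$ this is $\lambda\geq4(\sqrt2-1)^2\pi^2/d^2$, as required. \hfill$\square$

\end{document}
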